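# A short proof of Motohashi's conjecture on primes of the form $u^2+v^2+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the asymptotic formula for the number of primes $p\le x$ such that $p-1$ is a sum of two squares, with the best known error term. Earlier proofs rest on a high-moment estimate for an operator carrying many prime labels. We arrange that only one label is random. The operator then becomes a random principal submatrix of a fixed matrix, and a half-page lemma bounds its norm.

## 1. Introduction

Let $b$ be the indicator function of the positive integers that are sums of two squares, and put
$$\kappa=\frac1{\sqrt2}\prod_{p\equiv3\,(4)}(1-p^{-2})^{-1/2},\qquad \mathfrak S=\prod_{p\equiv3\,(4)}\Big(1-\frac1{p(p-1)}\Big).$$

**Theorem 1.** *For every $\varepsilon>0$,*
$$\sum_{p\le x}b(p-1)=\kappa\mathfrak S\,\frac{x}{(\log x)^{3/2}}\Big(1+O_\varepsilon\big((\log x)^{-1/4+\varepsilon}\big)\Big).$$

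**Previous work.** Motohashi [Mo] conjectured an asymptotic formula. Iwaniec [Iw] corrected its constant and found the order of magnitude. Jiang, Lau and Lü [JLL] proved the formula with relative error $O((\log\log x)^{-1/2})$, using the determinant method of OpenAI [OA] and of Lü, Wang and Wu [LWW]. Hughes [Hu, Corollary 8] shortened the method and obtained Theorem 1, among much more general results. Thus Theorem 1 contains the theorem of [JLL], and only its proof is new.

**What is new.** The earlier proofs study $mn-1=ah$, where $a$ is a product of primes from many separate ranges. They estimate high moments of an operator on lattice points labelled by lists of such primes. In [JLL, §§5–6] this requires separation conditions for every range, a second operator that remembers repeated primes along a path, equidistribution in $\mathrm{SL}_2$, and a tube estimate from real algebraic geometry. Hughes proves the moment bound by a tensor product argument [Hu, §§4–7]. We replace this part of the method by three observations.

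1. Write $mn-1=aph$, with one prime $p$ far larger than $a$. Only divisibility by $p$ need be treated as random. We apply the circle method to the quotients $(mn-1)/a$, so the congruences modulo $a$ stay in the major arcs, where a Bombieri–Vinogradov estimate handles them.
2. The minor arc operator is then a random principal submatrix of a fixed matrix. Lemma 3 bounds its moments by three norms, with no classification of paths.
3. Locally the operator depends on only one row of a matrix in $\mathrm{SL}_2(\mathbb Z)$. The random model is therefore justified by counting integers in residue classes.

**Borrowed ideas.** Cauchy's inequality in $h$, the determinant graph, multiplication by a common factor with many prime divisors, and comparison of moments with independent residues come from [OA, LWW, JLL]. The exact Ramaré-type weight and the ranges of primes follow [Hu]. Section 5 follows the method of Matomäki and Radziwiłł [MR]. Lemma 3 is a block analogue of inequalities of Rudelson–Vershynin [RV] and Tropp [Tr]. No result of [OA, LWW, JLL, Hu] is used.

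## 2. Notation and quoted results

Throughout, $x$ is a large integer, $L=\log x$, $e(t)=e^{2\pi it}$, and $\tau$ is the divisor function. We write $n\sim N$ for $N<n\le2N$. A bound containing $L^{-\infty}$ holds with $L^{-C}$ for every fixed $C$. Vectors carry the $\ell^2$ norm and matrices the operator norm. Put
$$\Delta(g;q)=\max_{(v,q)=1}\Big|\sum_{n\equiv v\,(q)}g(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}g(n)\Big|,$$
$$\mathfrak s(n)=2C_2\,\mathbf 1_{2\mid n}\prod_{p\mid n,\ p>2}\frac{p-1}{p-2},\qquad C_2=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).$$

We use Vaughan's identity, Schur's test, the additive large sieve, and the mean value theorem $\int_{-T}^T|\sum_{n\le N}c_nn^{it}|^2dt\ll(T+N)\sum|c_n|^2$. We also use the following standard results.

**(A)** (Landau; see [Te, Chapter II.5].) $\sum_{n\le y}b(n)=\kappa y(\log y)^{-1/2}(1+O(1/\log y))$ for $y\ge2$.

**(B)** (Upper bounds; [Sh] and [Po, Theorem 1.1].) For $q\le\sqrt y$ we have $\sum_{n\le y,\ n\equiv1\,(q)}\tau(n)^2\ll y(\log y)^3/q$. For multiplicative $g:\mathbb N\to[0,1]$,
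$$\sum_{n<x}g(n)\big(\Lambda(n+1)+\mathfrak s(n)\big)\ll\frac xL\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).$$

**(C)** ([FT, Theorem 1.8].) Let $g$ be multiplicative with $|g|\le1$. Suppose that $g(p)$ depends only on $p\bmod4$ in each interval $(y_k,y_{k+1}]$, where $y_1=2$ and $y_{k+1}\ge2y_k$. Then, uniformly in $g$ and $y\le x$,
$$\sum_{q\le x^{1/5},\ q\text{ odd}}\Delta(g\mathbf 1_{[1,y]};q)\ll xL^{-\infty}.$$

**(D)** ([GY, Lemma 2.1].) For even $n\le x^2$ and $x^{1/20}\le y\le x$,
$$\sum_{d\le y,\ (d,n)=1}\frac{\mu(d)}{\varphi(d)}\ll L^{-\infty},\qquad \sum_{d\le y,\ (d,n)=1}\frac{\mu(d)}{\varphi(d)}\log\frac yd=\mathfrak s(n)+O(L^{-\infty}).$$

In the remaining statements, $x^{1/10}\le M,N\le x$ and $|t|\le2x^3$.

**(E)** (Vinogradov–Korobov and Siegel; [MSTT, Lemma 3.9(ii)].) The sum of $\mu(m)m^{it}$ over any arithmetic progression in $(M,2M]$ is $O(ML^{-\infty})$.

**(F)** (Van der Corput's derivative tests; [IK, Chapter 8].) There is $c>0$ such that, for $q\le x^{1/20}$ and all $v$,
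$$\sum_{m\sim M,\ m\equiv v\,(q)}m^{it}\ll\frac Mq\Big(\frac1{1+|t|}+x^{-c}\Big).$$

**(G)** ([IK, Theorem 17.4].) Let $|\alpha_m|,|\beta_n|\le1$ be supported on $m\sim M$, $n\sim N$. If the sum of $\alpha$ over every residue class is uniformly $O(ML^{-\infty})$, then $\sum_{q\le x^{1/20}}\Delta(\alpha*\beta;q)\ll MNL^{-\infty}$.

## 3. Reduction to a mean square

Fix a large integer $I$, and put $\varepsilon=1/(2I+4)$ and $K=80/\varepsilon$. Implied constants may depend on $I$. For $1\le i\le I$ let
$$\mathcal P_i=\{p\equiv1\ (4):\ L^{i\varepsilon}<\log p\le L^{(i+1)\varepsilon}\},\qquad\text{so that}\quad\sum_{p\in\mathcal P_i}\frac1p=\frac\varepsilon2\log L+O(1).$$
Let $\mathcal A_i$ be the set of products of $K$ distinct primes of $\mathcal P_i$.

**Proposition 2.** *Let $j\ge i+2$, let $A,Y$ be powers of $2$, and put $\mathcal A=\mathcal A_i\cap(A,2A]$ and $\mathcal P=\mathcal P_j\cap(Y,2Y]$. Let $M,N\ge x^{1/10}$ and $X=MN\le x$. Let $\alpha$ be the restriction of $\mu$ to a subinterval of $(M,2M]$, let $\beta_n\in[-1,1]$ be supported on $n\sim N$, and put $F=\alpha*\beta$. Then*
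$$\Sigma:=\sum_{h\ge1}\Big(\sum_{a\in\mathcal A}\sum_{p\in\mathcal P}F(aph+1)\Big)^2\ll AXYL^{-18}.$$

*Deduction of Theorem 1.* We shall show that
$$\sum_{n<x}b(n)\Lambda(n+1)=\sum_{n<x}b(n)\mathfrak s(n)+O(xL^{-3/4+3\varepsilon}).\tag{1}$$
To evaluate the right side, note that $b(2k)\mathfrak s(2k)=2C_2(b*g)(k)$, where
$$\sum_d\frac{g(d)}{d^s}=\prod_{p\equiv1\,(4)}\Big(1+\frac{p^{-s}}{p-2}\Big)\prod_{p\equiv3\,(4)}\Big(1+\frac{p^{-2s}}{p-2}\Big).$$
This converges absolutely at $s=1/2$, and comparing Euler factors gives $C_2\sum g(d)/d=\mathfrak S$. By (A), the sum on the right of (1) is $\kappa\mathfrak SxL^{-1/2}+O(xL^{-3/2})$. Since $\varepsilon$ is arbitrarily small, Theorem 1 follows from (1) by partial summation.

*Atypical integers.* Let $\omega_i(n)$ count the primes of $\mathcal P_i$ dividing $n$, and write $\boldsymbol\omega=(\omega_1,\dots,\omega_I)$. Put $\rho(\mathbf k)=\sum_{j\ge i+2}\binom{k_i}Kk_j$. Then $\rho(\boldsymbol\omega(n))$ counts the factorizations
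$$n=aph,\qquad a\in\mathcal A_i,\quad p\in\mathcal P_j,\quad j\ge i+2.\tag{2}$$
Let $f(n)=b(n)$ if such a factorization exists, and $f(n)=0$ otherwise. If none exists, then for some $i$ we have $\omega_j(n)<K$ for all $j\ne i,i+1$. Hence
$$0\le b-f\ll\sum_i b_i,\qquad b_i(n)=b(n)\prod_{j\ne i,i+1}\varepsilon^{\omega_j(n)}.$$
Since $(I-2)\varepsilon=\frac12-4\varepsilon$, we have $\sum_{p\le x}b_i(p)/p\le(\frac14+3\varepsilon)\log L+O(1)$. By (B), it suffices to prove (1) with $f$ in place of $b$. Odd $n$ contribute $O(L)$, so we keep only even $n$.

With $V=x^{1/10}$, Vaughan's identity reads
$$\Lambda(l)\mathbf 1_{l>V}=\sum_{q\mid l}c_q(l)+\sum_{mn=l,\ m,n>V}\mu(m)\sum_{k\mid n,\ k>V}\Lambda(k),$$
$$c_q(l)=\mathbf 1_{q\le V}\,\mu(q)\log\frac lq-\sum_{dk=q,\ d,k\le V}\mu(d)\Lambda(k).$$

*Type I sums.* The existence of (2) depends only on the numbers $\min(\omega_i(n),K)$. We have $\mathbf 1_{\omega=k}=\int_0^1e(\theta(\omega-k))\,d\theta$ and $\mathbf 1_{\omega\ge K}=1-\sum_{k<K}\mathbf 1_{\omega=k}$. So $f$ is an integral of functions $b(n)\prod_ie(\theta_i\omega_i(n))$ against a measure of bounded total variation, and the conclusion of (C) holds for $f$. As $f(2n)=f(n)$, partial summation shows that the first sum in Vaughan's identity contributes
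$$\sum_{n<x,\ 2\mid n}f(n)\sum_{(q,n)=1}\frac{c_q(n+1)}{\varphi(q)}+O(x/L).$$
By (D), the first term of $c_q$ contributes $\mathfrak s(n)+O(L^{-\infty})$ to the inner sum. The second term contributes $O(L^{-\infty})$. Indeed, if $k$ is a power of a prime $p\nmid n$, then
$$\sum_{d\le V,\ (d,n)=1}\frac{\mu(d)}{\varphi(dk)}=\frac{\psi(V)-\psi(V/p)/p}{\varphi(k)},\qquad \psi(y)=\sum_{d\le y,\ (d,pn)=1}\frac{\mu(d)}{\varphi(d)}.$$
The numerator is $O(L^{-\infty})$ by (D), using $\psi(V/p)\ll L$ if $p>\sqrt V$. This gives the main term of (1).

*Type II sums.* With $\mathbf e_i$ the unit vectors, put
$$\gamma_{ij}(h)=\frac{\mathbf 1_{2\mid h}\,b(h)}{\rho(\boldsymbol\omega(h)+K\mathbf e_i+\mathbf e_j)}\in[0,1].$$
Let $\tilde f(n)$ be the sum of $\gamma_{ij}(h)$ over all factorizations (2). In each of them $b(h)=b(n)$ and $\boldsymbol\omega(h)+K\mathbf e_i+\mathbf e_j\ge\boldsymbol\omega(n)$, with equality unless the square of a prime of $\bigcup\mathcal P_i$ divides $n$. So $0\le\tilde f\le1$, and $\tilde f(n)=f(n)\mathbf 1_{2\mid n}$ for all but $O(xL^{-\infty})$ integers $n<x$. By Cauchy's inequality and (B), we may use $\tilde f$ in the second sum of Vaughan's identity.

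Split the range of $m$ into $O(L^4)$ intervals $(M,M']$ with $M'=(1+L^{-3})M$, and replace $mn\le x$ by $n\le x/M'$. This costs $O(x/L)$. Now split $n,a,p$ dyadically. We obtain $O(L^7)$ sums of the form
$$L\sum_{h\le4X/(AY)}\gamma_{ij}(h)\sum_{a\in\mathcal A}\sum_{p\in\mathcal P}F(aph+1).$$
Each is $O(xL^{-8})$ by Cauchy's inequality and Proposition 2. This proves (1). ∎

## 4. Major and minor parts

It remains to prove Proposition 2. From now on $a,a'\in\mathcal A$ and $p,p'\in\mathcal P$, and both sets are nonempty. Thus
$$A\gg\exp(L^\varepsilon),\qquad AL=Y^{o(1)},\qquad \log Y\le L^{1/2-\varepsilon}.$$
A nonzero integer of size at most $x^2$ has at most $L$ divisors in $\mathcal P$. Put
$$J=\lfloor L^{\varepsilon/2}\rfloor,\qquad R=\binom{J+K}K\asymp L^{40},\qquad W=Y/A,\qquad Z=\lfloor W/R^2\rfloor.$$

Let $\Xi\subset\mathbb R/\mathbb Z$ be the set of fractions with denominator at most $R$. For $t\in\mathbb Z$ define
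$$\nu(t)=\frac1Z\Big(1-\frac{|t|}Z\Big)_+\sum_{\xi\in\Xi}e(\xi t),\qquad w(t)=\mathbf 1_{t=0}-\nu(t),$$
and let both vanish off $\mathbb Z$. They are real and even, with $|\nu|\le Y^{-1+o(1)}$, $|w|\le1$ and $\sum|w(t)|\le1+R^2$. The Fourier transform of $w$ is
$$\hat w(\theta)=1-\sum_{\xi\in\Xi}\Big|\frac1Z\sum_{l=1}^Ze(l(\theta-\xi))\Big|^2.$$
The points of $\Xi$ are $R^{-2}$-separated, so all but the nearest to $\theta$ contribute $O(R^6/Z^2)$ in total. Hence
$$\hat w(\theta)\ll1\ \text{ always},\qquad \hat w(\theta)\ll1/R\ \text{ if }\operatorname{dist}(\theta,\Xi)\le R/W.\tag{3}$$

Put $G(k)=\sum_aF(ak+1)$ and $g_a(l)=\sum_{pk=l}|F(ak+1)|$. By (B),
$$\|G\|^2\ll AXL^3,\qquad\|g_a\|^2\ll XYL^4/A.\tag{4}$$
Expand the square in $\Sigma$. The terms with equal primes total at most $L\|G\|^2$, so
$$\Sigma=\sum_{p\ne p'}\sum_{k,k'}G(k)G(k')\,(\nu+w)(pk-p'k')+O(AXL^4).$$

In the $\nu$-part we add back the terms $p=p'$. They are nonnegative, because $p>Z$ forces $k=k'$. In the $w$-part we open $G$ and discard the $O(A^2L^{-\infty})$ pairs with $(a,a')>1$. Each such pair contributes at most $(1+R^2)\|g_a\|\|g_{a'}\|$. Therefore
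$$\Sigma\le S_{\rm maj}+S_{\rm min}+O(AXYL^{-\infty}),$$
where
$$S_{\rm maj}=\sum_{\xi\in\Xi}\frac1{Z^2}\int_{\mathbb R}\Big|\sum_{y<pk\le y+Z}G(k)e(\xi pk)\Big|^2dy,$$
$$S_{\rm min}=\sum_{p\ne p'}\sum_{(a,a')=1}\sum_{m,n,m',n'}\alpha_m\beta_n\alpha_{m'}\beta_{n'}\,w\Big(p\,\frac{mn'-1}{a'}-p'\,\frac{m'n-1}a\Big).$$
No divisibility conditions are needed in $S_{\rm min}$, since the argument of $w$ is an integer only when $a'\mid mn'-1$ and $a\mid m'n-1$. We show that both sums are $O(AXYL^{-18})$.

## 5. The major part

Fix $\xi$, with denominator $r\le R$. The inner sum runs over $p,a,m,n$ with $mn\equiv1\pmod a$, and $pk=pmn/a-p/a$. Since $(a,r)=1$, splitting all four variables into classes modulo $r$ makes $e(\xi pk)$ constant.

Cut the ranges of $p$ and $a$ into $O(R^4)$ intervals each, so that on each piece $p/a$ is within $Z/R^2$ of a constant. Replace $p/a$ by that constant in the condition $y<pk\le y+Z$. This affects only terms with $pk$ within $Z/R^2$ of $y$ or $y+Z$. The whole inner sum therefore changes by a function of squared $L^2$ norm $\ll(Z/R^2)^2\|\sum_ag_a\|^2$. By (4), these errors contribute $O(AXYL^4R^{-2})$ to $S_{\rm maj}$.

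There are $L^{O(1)}$ pieces. Restrict all variables to one of them, and let $\Psi(y)$ be the sum of $\alpha_m\beta_n$ over $p,a,m,n$ with $mn\equiv1\pmod a$ and $pmn/a\le y$. It suffices to show that
$$\mathcal I:=Z^{-2}\int|\Psi(y+Z)-\Psi(y)|^2dy\ll AXYL^{-\infty}.$$
Following Saffari and Vaughan [SV], insert an intermediate point and average over it. This gives
$$\mathcal I\le4Z^{-3}\iint_{0\le y'-y\le Z}|\Psi(y')-\Psi(y)|^2\,dy\,dy'.$$
Only $y\asymp XW$ contributes. Write $y'=ye^u$, where $0\le u\ll1/T_0$ and $T_0=XR^2$. Plancherel's theorem in the variable $\log y$ gives
$$\mathcal I\ll\frac1{XW}\int_{\mathbb R}|\Theta(t)Q(t)|^2\min(1,T_0/|t|)^2\,dt,\tag{5}$$
where
$$\Theta(t)=\sum_pp^{it},\qquad Q(t)=\sum_aa^{-it}Q_a(t),\qquad Q_a(t)=\sum_{mn\equiv1\,(a)}\alpha_m\beta_n(mn)^{it}.$$
We must show that the integral in (5) is $O(X^2Y^2L^{-\infty})$.

The range $|t|>x^3$ is negligible, since $|\Theta|\le Y$ and $Q\ll XL^3$. By the mean value theorem and (B), $\int|Q_a|^2\min(1,T_0/|t|)^2dt\ll T_0XL^3/A$. So the set where $|\Theta(t)|\le Y/A$ contributes $O(X^2Y^2R^2L^3/A)$, which is acceptable.

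There remains $\mathcal T=\{|t|\le x^3:|\Theta(t)|>Y/A\}$. Let $l=\lceil3L/\log Y\rceil$. The mean value theorem for $\Theta^l$ gives $|\mathcal T|(Y/A)^{2l}\ll(2Y)^l\,l!\,Y^l$. So $\mathcal T$ has measure $\ll(2lA^2)^l=x^{o(1)}$.

We now use the Halász–Montgomery argument. By (F) and Schur's test, the kernel $\sum_{m\sim M,\,m\equiv v\,(a)}m^{i(t-t')}$ has norm $O(LM/a)$ on $L^2(\mathcal T)$. By duality,
$$\int_{\mathcal T}\Big|\sum_{m\equiv v\,(a)}\alpha_mm^{it}\Big|^2dt\ll L(M/a)^2,$$
and similarly for $\beta$. Splitting $Q_a$ according to $m\bmod a$ and using Cauchy's inequality gives $\int_{\mathcal T}|Q_a|\ll LX/a$. Hence $\int_{\mathcal T}|Q|\ll LX$.

Finally, $Q(t)\ll XL^{-\infty}$ on $\mathcal T$. Indeed, by (E) we may apply (G) to $\alpha_mm^{it}$ and $\beta_nn^{it}$. The main terms are also small by (E), since only $O(ML^{-\infty})$ integers $m\sim M$ share a factor with $a$. Thus $\int_{\mathcal T}|\Theta Q|^2\ll X^2Y^2L^{-\infty}$, as required.

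## 6. Random principal submatrices

**Lemma 3.** *Let $\mathcal H=\bigoplus_p\mathcal H_p$ be a finite-dimensional Hilbert space, and let $B$ be a self-adjoint operator on $\mathcal H$ whose diagonal blocks vanish. Let $\Pi_p$ be independent random orthogonal projections onto subspaces of $\mathcal H_p$, each taking finitely many values, and put $\Pi=\sum_p\Pi_p$. Suppose that $\|\mathbb E\Pi_p\|\le\delta$, and that always $\|B\Pi_p\|\le\Gamma_1$ and $\|\Pi_qB\Pi_p\|\le\Gamma_2$. Then for every integer $T\ge1$, with $d=T+1$,*
$$\mathbb E\operatorname{tr}(\Pi B\Pi)^{2T}\le\lambda^{2T}\dim\mathcal H,\qquad\lambda=\delta\|B\|+2\sqrt{d\delta}\,\Gamma_1+d\,\Gamma_2.$$

*Proof.* We work in the $L^2$ space of $\mathcal H$-valued functions of the variables $\Pi_p$. Let $\mathbb E_p$ average over $\Pi_p$, and put $\nabla_p=1-\mathbb E_p$. These orthogonal projections commute with each other and with $B$.

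Say that $f$ has *degree at most $d$* if it is a sum of functions each depending on at most $d$ variables. Such $f$ satisfy the standard influence bound
$$\sum_p\|\nabla_pf\|^2\le d\|f\|^2.\tag{6}$$
Indeed, the self-adjoint operator $\sum_p\nabla_p$ preserves the functions of any given $d$ variables and has norm at most $d$ on them. So $f$ is a sum of eigenvectors with eigenvalues at most $d$.

Let $f=\Pi f$ and $g=\Pi g$ have degree at most $d$. We claim that $|\langle Bf,g\rangle|\le\lambda\|f\|\|g\|$. Write $f_p=\Pi_pf$ and $\bar f=\sum_p\mathbb E_pf_p$. Since $\mathbb E_pf_p$ does not depend on $\Pi_p$,
$$\|\mathbb E_pf_p\|^2=\langle\Pi_p\mathbb E_pf_p,f_p\rangle\le\sqrt\delta\,\|\mathbb E_pf_p\|\|f_p\|.$$
Thus $\|\bar f\|\le\sqrt\delta\|f\|$. Substitute $f=\bar f+\sum_p\nabla_pf_p$, do the same for $g$, and move the projections across the inner product:
$$\langle Bf,g\rangle=\langle B\bar f,\bar g\rangle+\sum_p\langle Bf_p,\nabla_p\bar g\rangle+\sum_q\langle\nabla_q\bar f,Bg_q\rangle+\sum_{p\ne q}\langle B\nabla_qf_p,\nabla_pg_q\rangle.$$
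For $p\ne q$, the function $\nabla_qf_p$ still takes values in the range of $\Pi_p$, and $\nabla_pg_q$ in that of $\Pi_q$. By Cauchy's inequality and (6), the four terms are at most $\|f\|\|g\|$ times $\delta\|B\|$, $\sqrt{d\delta}\,\Gamma_1$, $\sqrt{d\delta}\,\Gamma_1$ and $d\Gamma_2$ respectively. This proves the claim.

For a unit vector $v\in\mathcal H$, the function $f^{(k)}=(\Pi B)^k\Pi v$ has degree at most $k+1$. For $1\le k\le T$ the claim gives
$$\|f^{(k)}\|^2=\langle Bf^{(k-1)},f^{(k)}\rangle\le\lambda\|f^{(k-1)}\|\|f^{(k)}\|.$$
So $\|f^{(T)}\|^2\le\lambda^{2T}$. Sum this over an orthonormal basis of $\mathcal H$. ∎

## 7. The minor part

Here we use only that $|\alpha_m|,|\beta_n|\le1$, so by symmetry we assume $M\le N$.

### 7.1. A small product set

**Lemma 4.** *There are $D_0=Y^{o(1)}$ and nonempty sets $\mathcal D\subset(D_0,2D_0]$ and $\mathcal E\subset(AD_0,4AD_0]$ of products of primes of $\mathcal P_i$ such that*
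$$\mathcal D\mathcal A\subset\mathcal E,\qquad|\mathcal E|\le16LA|\mathcal D|/R,$$
*and each element of $\mathcal E$ has at most $R$ divisors in $\mathcal A$.*

*Proof.* Let $\mathcal N_l$ be the set of products of $l$ primes of $\mathcal P_i$, repetitions allowed, and put $h_l=\sum_{n\in\mathcal N_l}1/n$. Then $1\le h_1\le\log L$ and $h_l\ge h_1^l/l!$. Writing $n$ as a squarefree number times a square, we get for $l\le L$
$$h_l\le\sum_{k\le l/2}\frac{h_1^{l-2k}}{(l-2k)!}\Big(\sum_{q\in\mathcal P_i}\frac1{q^2}\Big)^k\le\frac{2h_1^l}{l!}.$$
Hence $h_{J+K}/h_J\le2h_1^K/(K!\,R)\le2L/R$.

For $D_0$ a power of $2$, put $\mathcal D=\mathcal N_J\cap(D_0,2D_0]$ and $\mathcal E=\mathcal N_{J+K}\cap(AD_0,4AD_0]$. Then $\sum_{D_0}|\mathcal D|/D_0\ge h_J$ and $\sum_{D_0}|\mathcal E|/(AD_0)\le8h_{J+K}$. So some $D_0$ with $\mathcal D\neq\emptyset$ gives the bound for $|\mathcal E|$. Also $\log D_0\le JL^{(i+1)\varepsilon}=o(\log Y)$, because $j\ge i+2$. The last assertion holds since $R=\binom{J+K}K$. ∎

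Put $H=D_0AY=Y^{1+o(1)}$ and $U=HM$. Call $E,E'\in\mathcal E$ *adjacent* if $E=Da$ and $E'=Da'$ with $D\in\mathcal D$ and $(a,a')=1$. Then $D=(E,E')$, so $D,a,a'$ are determined. Each $E$ is adjacent to at most $RA$ elements.

Define a real symmetric kernel on $\mathbb Z^2\times\mathcal E\times\mathcal P$ by
$$\mathsf K\big((z,E,p),(z',E',p')\big)=w\Big(\frac{\det(z,z')-Ep+E'p'}{Daa'}\Big)\tag{7}$$
if $E,E'$ are adjacent and $p\ne p'$, and by $0$ otherwise. It is invariant under $\mathrm{SL}_2(\mathbb Z)$.

A *vertex* is a triple $\mathbf v=(P,E,p)$ with $P=(P_1,P_2)=(Epm,n)$, $m\sim M$ and $n\sim N$. Put $\phi(\mathbf v)=\alpha_m\beta_n$, and let $\mathcal V$ be the set of vertices. For two vertices, the argument of $w$ in (7) is exactly the one in $S_{\rm min}$, whatever $D$ is. So
$$|\mathcal D|\,S_{\rm min}=\sum_{\mathbf v,\mathbf v'\in\mathcal V}\phi(\mathbf v)\phi(\mathbf v')\mathsf K(\mathbf v,\mathbf v').$$
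We shall prove that
$$|\mathcal D|\,S_{\rm min}\ll\sqrt{LR}\,|\mathcal V|+XY^{3/4+o(1)}.\tag{8}$$
Since $|\mathcal V|\ll|\mathcal E|XY$, Lemma 4 then gives $S_{\rm min}\ll AXYL^{3/2}R^{-1/2}\ll AXYL^{-18}$, as required.

### 7.2. The local matrices

**Lemma 5.** *Let $H^{1/4}\le Z_2\le Z_1$ with $Z_1Z_2\le10^6H$, and let $\mathcal B=\{z\in\mathbb Z^2\setminus\{0\}:|z_1|\le Z_1,\ |z_2|\le Z_2\}$. For $u\in\mathbb Z^2$, let $\mathsf K_u$ be the restriction of $\mathsf K$ to the triples with*
$$z\in\mathcal B,\qquad Ep\mid u\cdot z,\qquad\gcd(u_1,u_2,Ep)=1.$$
*Then $\|\mathsf K_u\|\ll\sqrt{LR}$ for all but $O(U^2e^{-\sqrt L})$ of the $u\in[-U,U]^2$.*

*Proof.* Note that $2Z_1\le Y^{3/4+o(1)}<Y$. First let $u$ be uniformly random modulo $\operatorname{lcm}(\mathcal E)\prod_{p\in\mathcal P}p$, and condition on $u\bmod\operatorname{lcm}(\mathcal E)$.

Let $B$ be the restriction of $\mathsf K$ to the triples with $z\in\mathcal B$, $E\mid u\cdot z$ and $\gcd(u_1,u_2,E)=1$. This is now a fixed matrix, of dimension at most $Y^{2+o(1)}$. Let $\Pi_p$ project onto the triples with last entry $p$ and $p\mid u\cdot z$, except that $\Pi_p=0$ if $u\equiv0\pmod p$. The $\Pi_p$ are independent, $\|\mathbb E\Pi_p\|\le1/Y$, and $\Pi B\Pi$ is $\mathsf K_u$ padded with zeros. We show that
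$$\|B\|\ll Y,\qquad\|B\Pi_p\|\ll\sqrt{RY},\qquad\|\Pi_pB\Pi_{p'}\|\ll1.\tag{9}$$

*The first bound.* Fix adjacent $E=Da$ and $E'=Da'$ occurring in $B$. Since $RA\cdot W/R=Y$, it suffices to show that the $(E,E')$ block has norm $O(W/R)$. We may allow $p=p'$ in (7), as deleting the blocks with $p=p'$ at most doubles the norm.

For $d\in\{D,E,E'\}$, the lattice $\mathcal L_d=\{z:d\mid u\cdot z\}$ has index $d$. On $\mathcal L=\mathcal L_D$ the form $[z,z']=\det(z,z')/D$ is integral. Our block has entries $w(t)$, where
$$t=\frac{[z,z']}{aa'}-\frac p{a'}+\frac{p'}a,\qquad z\in\mathcal L_E,\quad z'\in\mathcal L_{E'}.$$
Here $t\in\mathbb Z$ exactly when
$$[z,z']\equiv ap\pmod{a'}\qquad\text{and}\qquad[z,z']\equiv-a'p'\pmod a.\tag{10}$$
The map $z'\mapsto[z,z']$ is a homomorphism from $\mathcal L_{E'}/a'\mathcal L$ to $\mathbb Z/a'\mathbb Z$. Both groups have order $a'$, so it is bijective if it takes the unit value $ap$. Thus, given the row $(z,p)$, the first congruence holds for at most one class $z'\bmod a'\mathcal L$. Likewise, given the column $(z',p')$, the second holds for at most one class $z\bmod a\mathcal L$.

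The block is therefore a direct sum of pieces, one for each pair of classes, and (10) holds throughout each piece. In a piece, the primes $p$ occurring with a given $z$ are congruent modulo $a'$. So the functions $e(\theta p/a')$ are orthonormal on $[0,1]$, and similarly for $p'$. Insert $w(t)=\int_0^1\hat w(\theta)e(\theta t)\,d\theta$ and apply Cauchy's inequality and Parseval's identity. The norm of the piece is at most
$$\sup_\theta|\hat w(\theta)|\,\|C_\theta\|,\qquad C_\theta=\big(e(\theta[z,z']/aa')\big),$$
where $z,z'$ run over the points of $\mathcal B$ in the two classes.

Take a basis $\mathbf l_1=(d_1,0)$, $\mathbf l_2=(*,d_2)$ of $\mathcal L$, with $d_1,d_2>0$ and $d_1d_2=D$. Write $z=z_0+a(k_1\mathbf l_1+k_2\mathbf l_2)$, and similarly for $z'$ with $a'$. Up to row and column factors of modulus one, $C_\theta$ has entries $e(\theta(k_1k_2'-k_2k_1'))$.

Put $N_1=2Z_1/(Ad_1)$ and $N_2=2Z_2/(Ad_2)$, so that $N_1,N_2\ge H^{1/5}$ and $N_1N_2\ll W$. Then $k_2$ lies in an interval of length $N_2$, and for each $k_2$ the variable $k_1$ lies in an interval of length $N_1$. The same holds for $k_2',k_1'$. In particular,
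$$\text{each class contains }O(W)\text{ points of }\mathcal B.\tag{11}$$
So $\|C_\theta\|\ll W$, which by (3) suffices if $\operatorname{dist}(\theta,\Xi)\le R/W$.

Otherwise Dirichlet's theorem gives a reduced fraction $c/r$ with $R<r\le W/R$ and $|\theta-c/r|\le r^{-2}$. Any $\lfloor r/2\rfloor$ consecutive multiples of $\theta$ are then $1/(2r)$-separated modulo $1$. By the large sieve, for each $k_2$,
$$\sum_{k_2'}\Big|\sum_{k_1}f(k_1,k_2)e(\theta k_1k_2')\Big|^2\ll\Big(\frac{N_2}r+1\Big)(N_1+r)\sum_{k_1}|f(k_1,k_2)|^2,$$
and the factor in front is $O(W/R)$. The bilinear form of $C_\theta$ is
$$\sum_{k_2,k_2'}\Big(\sum_{k_1}f(k_1,k_2)e(\theta k_1k_2')\Big)\Big(\sum_{k_1'}g(k_1',k_2')e(-\theta k_1'k_2)\Big).$$
Cauchy's inequality gives $\|C_\theta\|\ll W/R$. This proves the first bound in (9).

*The other two bounds.* Write $B=B_0-B_1$ according to $w=\mathbf 1_{\{0\}}-\nu$. A nonzero entry of $B_0$ equals $1$ and requires $\det(z,z')=Ep-E'p'$.

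Each column of $B_0$ has $O(RAW)=O(RY)$ nonzero entries. Indeed, there are at most $RA$ choices of $E$, then $O(W)$ choices of $z$ by (10) and (11), and these determine $p$.

Each row of $B_0\Pi_{p'}$ has at most one nonzero entry. Indeed, $z'$ lies on the line $u\cdot z'\equiv0\pmod{p'}$ and satisfies $\det(z,z')\equiv Ep\not\equiv0\pmod{p'}$. This determines $z'\bmod p'$, hence $z'$, and hence $E'$. By Schur's test and symmetry, $B_0$ satisfies both bounds.

On such a line one coordinate determines the other, so $\Pi_p$ has rank at most $|\mathcal E|(2Z_1+1)\le Y^{3/4+o(1)}$. The entries of $B_1$ are at most $Y^{-1+o(1)}$ in size. Hilbert–Schmidt norms give $\|B_1\Pi_p\|\le Y^{3/8+o(1)}$ and $\|\Pi_pB_1\Pi_{p'}\|\le Y^{-1/4+o(1)}$. This proves (9).

*Conclusion.* Let $T=\lceil\sqrt L\rceil$. By Lemma 3 and (9),
$$\mathbb E\operatorname{tr}\mathsf K_u^{2T}\le H^3\lambda^{2T}\qquad\text{for some }\lambda\asymp\sqrt{LR}.$$
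This holds uniformly in the conditioning, and so also without it. The trace is a sum of at most $H^{6T}$ functions of $u$, each bounded by $1$ and periodic with a modulus at most $(8H)^{2T}$. Since $H^T=x^{o(1)}$ and $U\ge x^{1/10}$, its average over the integer points of $[-U,U]^2$ differs from its expectation by $O(1)$. By Markov's inequality, the proportion of these $u$ with $\|\mathsf K_u\|>e\lambda$ is $\ll H^3e^{-2T}\ll e^{-\sqrt L}$. ∎

### 7.3. Proof of (8)

Every vertex has $U<P_1\le16U$, so its *slope* $P_2/P_1$ lies in $(0,2N/U]$. If $\mathsf K(\mathbf v,\mathbf v')\ne0$, then
$$0<|\det(P,P')|\le8H.\tag{12}$$
The upper bound follows from $|Ep-E'p'|\le7H$ and $ZDaa'\le H$. For the lower bound, $\det(P,P')/D\equiv ap\not\equiv0\pmod{a'}$. In particular, the two slopes differ by at most $\ell=8H/U^2$.

For $\sigma\in\ell\mathbb Z\cap[0,2N/U]$, let the *window* $\mathcal V_\sigma$ consist of the vertices with slope within $2\ell$ of $\sigma$. Let $S_\sigma$ be the part of the sum for $|\mathcal D|S_{\rm min}$ in which $\mathbf v$ has slope in $[\sigma,\sigma+\ell)$. It involves only vertices of $\mathcal V_\sigma$, and $\sum_\sigma|\mathcal V_\sigma|\le5|\mathcal V|$.

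Give $\mathbb R^2$ the Euclidean norm
$$\|P\|_\sigma=\big|\big(P_1/U,\ (P_2-\sigma P_1)U/H\big)\big|.$$
Then $\mathbb Z^2$ has covolume $1/H$, we have $|\det(P,P')|\le H\|P\|_\sigma\|P'\|_\sigma$, and $\|P\|_\sigma\le300$ on $\mathcal V_\sigma$. Choose a reduced basis $\mathbf b_1=(u_1,s_1)$, $\mathbf b_2=(u_2,s_2)$ of $\mathbb Z^2$ with determinant $1$. Its lengths $\lambda_1\le\lambda_2$ satisfy $\lambda_1\lambda_2\le2/H$. For a point $P=z_1\mathbf b_1+z_2\mathbf b_2$ of the window, Cramer's rule gives
$$P_1=u\cdot z,\qquad|z_1|\le Z_1:=\lfloor300H\lambda_2\rfloor,\qquad|z_2|\le Z_2:=\lfloor300H\lambda_1\rfloor.$$
If $Z_2=0$, then $S_\sigma=0$ by (12). Otherwise $|\mathcal V_\sigma|\ll Z_1Z_2|\mathcal E|L\le H^{1+o(1)}$.

*Windows with $\lambda_1\ge H^{-3/4}$.* Here $\lambda_2\le1$, so $u\in[-U,U]^2$. In the coordinates $z$, the restriction of $\mathsf K$ to $\mathcal V_\sigma$ is a submatrix of the matrix $\mathsf K_u$ of Lemma 5. Unless $u$ is exceptional for $(Z_1,Z_2)$, we get $S_\sigma\ll\sqrt{LR}\,|\mathcal V_\sigma|$. These windows give the first term of (8).

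To count the exceptional windows, note that $|s_k-\sigma u_k|\le H/U$ for $k=1,2$. Since $u_1s_2-u_2s_1=1$, some $|u_k|$ is at least $U/(2H)$. So $\sigma$ is within $H\ell$ of $s_k/u_k$, which $u$ determines modulo $1$. Each $u$ therefore arises from $\ll H(1+N/U)\ll H^2N/U$ windows, because $M\le N$. There are at most $H^2$ pairs $(Z_1,Z_2)$, and trivially $|S_\sigma|\le H^3$. So the exceptional windows contribute $\ll H^7UNe^{-\sqrt L}\ll X$.

*Windows with $\lambda_1<H^{-3/4}$.* Put $\eta=H^{-3/4}$. Then $|s_1-\sigma u_1|\le\eta H/U<1$, and hence $0<|u_1|\le\eta U$. Given $u_1$, there are $O(1+|u_1|N/U)$ choices of $s_1$, and then $O(\eta U/|u_1|)$ choices of $\sigma$. So the number of these windows is
$$\ll\eta UL+\eta^2UN\ll XH^{-1/2}.$$
It suffices to show that each has $|S_\sigma|\le H^{5/4+o(1)}$.

The function $\nu$ contributes at most $|\mathcal V_\sigma|^2\max|\nu|\le H^{1+o(1)}$. It remains to count the pairs for which the argument of $w$ is zero. For these,
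$$\det(P,P')=Ep-E'p'\ne0\qquad\text{and}\qquad p'\mid mn'-1.$$
By symmetry we may assume $z_2\ne0$. Since $z_2'=\det(\mathbf b_1,P')\equiv u_1n'\pmod{p'}$, we get
$$p'\mid mz_2'-u_1.$$
This integer is nonzero. Otherwise $m$ would divide both $u_1$ and $P_1=u_1z_1+u_2z_2$, hence $z_2$, although $0<|z_2|<M$.

So $\mathbf v$ and $z_2'$ leave at most $L$ choices of $p'$. Together with $E'$, these data determine $\det(P,P')=z_1z_2'-z_2z_1'$, and hence $z_1'$. The number of pairs is therefore $\ll|\mathcal V_\sigma|Z_2L|\mathcal E|\le H^{5/4+o(1)}$.

This proves (8), and with it Proposition 2 and Theorem 1. ∎
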